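\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\rig}{\mathsf{r}}
\newcommand{\Mbar}{\overline{M}}

\title{Rigid elliptic curves on hyperk\"ahler varieties, flops, and the Igusa cusp form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a general polarized hyperk\"ahler variety of $K3^{[n]}$-type and let $E$ be an elliptic curve. Up to a wall-crossing term, the reduced Gromov--Witten count of maps $E\to X$ is governed by the Igusa cusp form. We construct actual curves that account for this count in large degree. For every $n\ge2$ and every $E$ we prove: \\
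(i) In the primitive class, the number of infinitesimally rigid maps $E\to X$ is at least $1-o(1)$ times the Gromov--Witten invariant as the degree of $X$ grows.
(ii) In all multiples of the primitive class, rigid maps attain the exponential growth predicted by the multiple cover formula, uniformly in the divisibility.
\end{abstract}

\section{Introduction}
\subsection{Overview}
Let $X$ be a projective hyperk\"ahler variety of $K3^{[n]}$-type with $n\ge2$, and let $E$ be an elliptic curve. Maps $E\to X$ can be counted in two ways:
\begin{itemize}
\item virtually, by reduced Gromov--Witten theory,
\item geometrically, by counting the maps that are rigid up to translation.
\end{itemize}
The first count is known. Oberdieck \cite{O2}, building on Nesterov's quasimap wall-crossing and on \cite{OPi}, expresses it through the Igusa cusp form in primitive classes, and through a multiple cover formula in general.

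These formulas give no lower bound for the second count. The virtual class receives contributions from rational curves with a contracted elliptic tail, and from any positive-dimensional families of maps. In this paper we show that in every dimension there are enough rigid maps to account for the leading term of the primitive invariant, including its constant.

\subsection{Two counts}
Let $\beta\in H_2(X,\BZ)$ be a primitive class which is dual to a positive multiple of an ample class under the Beauville--Bogomolov form. Its residue in $H_2(X,\BZ)/H^2(X,\BZ)\cong\BZ/(2n-2)$ is $\pm m$ for a unique $0\le m\le n-1$, and
\[ (\beta,\beta)=2h-2-\frac{m^2}{2n-2} \]
for an integer $h$. The pairs $(X,\beta)$ of a given \emph{type} $(h,m)$ form an irreducible $20$-dimensional family, see \cite{Ma} and \cite[Sec.~2.3]{OSY}. The word \emph{general} refers to a dense Zariski open subset of this family, which may depend on $E$ and on the curve class considered.

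\subsubsection{The virtual count}
For a curve class $\alpha$ and any $D\in H^2(X,\BQ)$ with $D\cdot\alpha=1$, let
\[ \GW_E(X,\alpha)=\int_{[\Mbar_{(E,0)}(X,\alpha)]^{\mathrm{red}}}\mathrm{ev}_0^*(D). \]
This is the virtual number of maps $E\to X$ modulo translation \cite[Sec.~4.1]{OPa}. We write $\GW_{n,h,m}=\GW_E(X,\beta)$. Set
\[ K=(y+2+y^{-1})\prod_{j\ge1}\frac{(1+yq^j)^2(1+y^{-1}q^j)^2}{(1-q^j)^4},\qquad
G=\frac{\phi_{0,1}+E_2K}{12}=1+O(q). \]
Here $\phi_{0,1}=-y+10-y^{-1}+O(q)$ is the weak Jacobi form of weight $0$ and index $1$ in the variable $y=-e^{2\pi iz}$, and the $E_{2j}$ are the Eisenstein series with constant term $1$. Let $\Delta=q\prod_j(1-q^j)^{24}$. The Igusa cusp form $\chi_{10}$ determines weak Jacobi forms $Z_n$ of weight $0$ and index $n$ by
\[ -\frac1{\chi_{10}}=\frac1{K\Delta}\sum_{n\ge0}Z_n\tilde q^{\,n-1}. \]
The evaluation of \cite[Sec.~1.2.4]{O2}, conjectured in \cite{OPa}, reads
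\begin{equation}\label{igusa}
\GW_{n,h,m}=\left[\frac{Z_n-\chi(K3^{[n]})\,G^n}{K\Delta}\right]_{q^{h-1}y^m}.
\end{equation}

\subsubsection{The geometric count}
We call a non-constant map $u:E\to X$ \emph{rigid} if $h^0(E,u^*T_X)=1$, so that its only first order deformations are translations. Define
\[ \rig_E(X,\alpha)=\#\{\text{rigid maps $E\to X$ of class $\alpha$, birational onto their image}\}/\text{translation}. \]
Each such map contributes $1$ to $\GW_E(X,\alpha)$, and each image curve is counted $|\mathrm{Aut}(E,0)|$ times.

\subsection{Primitive classes}
Our main result is the following.

\begin{thm}\label{thm:primitive}
Fix $n\ge2$ and an elliptic curve $E$. Let $(X,\beta)$ be general of type $(h,m)$. As $h\to\infty$ we have
\[ \rig_E(X,\beta)\ \ge\ (1-o(1))\,\GW_{n,h,m} \]
and
\[ \GW_{n,h,m}\ \sim\ \frac{(n+1)(n+3)^{11/2}}{2^{12}\sqrt{n-1}}\;h^{-6}\,e^{2\pi\sqrt{(n+3)h}}. \]
\end{thm}

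Thus the moduli space contains a set of isolated reduced points whose complement contributes only $o(\GW_{n,h,m})$.

\subsection{Imprimitive classes}
Put $N=6(n+3)$ and define $p_N$ by $\sum_jp_N(j)q^j=\prod_{j\ge1}(1-q^j)^{-N}$.

\begin{thm}\label{thm:imprimitive}
Fix $n\ge2$ and $E$. There is a constant $c$ such that for all $h\ge c$, all $k\ge1$ and general $(X,\beta)$ of type $(h,m)$,
\[ \rig_E(X,k\beta)\ \ge\ p_N(h-c)^k. \]
In particular, as $h\to\infty$ we have, uniformly in $k$,
\[ \log\rig_E(X,k\beta)\ \ge\ (1-o(1))\log\GW_E(X,k\beta). \]
\end{thm}

So on a single very general $X$ with $h>c$, the number of rigid curves with normalization $E$ grows at least exponentially in the degree of the curve.

\subsection{The construction}
We specialize $X$ to a Beauville--Mukai system $M\to\p^n$ and smooth curves made of three kinds of pieces:
\begin{enumerate}
\item a map from $E$ to a smooth fiber,
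\item a section over a line in $\p^n$,
\item rational curves in the $N$ singular fibers over that line.
\end{enumerate}
The obstruction to smoothing singles out one line for each map in (1). We remove the pieces (3) by flops, so that no multiple covers of rational curves have to be analyzed. Pieces (2) and (3) are counted by $K^{n-1}/\Delta$. The maps (1) are lattice points in a cone, whose volume is proportional to the top Chern number of the Hodge bundle. We show that this number is $n+1$. The same number is, up to sign, the most polar coefficient in \eqref{igusa}, and this is why the two counts match.

\subsection{Earlier work}
The closest result is due to Nesterov and Oberdieck \cite{NO}. They prove that the general Fano variety of lines of a cubic fourfold contains exactly $3780$ elliptic curves of minimal degree with given general $j$-invariant. For other polarized families they express the count by Gromov--Witten invariants, subject to a transversality assumption. For curves of fixed $j$-invariant on K3 surfaces see \cite{CGY}.

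Several of our ingredients have known sources. Partitions in nodal fibers, and their reduction by reflections, go back to Bryan and Leung \cite{BL}. The series $K^{n-1}/\Delta$ was found in \cite{O1} as a virtual count of rational curves. Deforming curves from special hyperk\"ahler varieties is the method of \cite{CMP}. The obstruction at a node on an elliptic component appears in \cite{Io}. The density of the maps (1) is an instance of the equidistribution of Hodge loci \cite{TT}; see \cite{GGI} for the modularity of these loci on $\mathcal A_g$. We prove directly the lower bound that we need.

\subsection{Open questions}
Our theorems are lower bounds. We do not prove a matching upper bound, and we do not exclude components of excess dimension. The exact enumerative formula proposed in \cite{NO} therefore does not follow.

\begin{problem}
Is $\rig_E(X,k\beta)\sim\GW_E(X,k\beta)$ for fixed $n$ and $k$ as $h\to\infty$?
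\end{problem}

It would also be interesting to let $n$ and $h$ grow at the same rate.

\subsection{Plan of the paper}
Section~\ref{sec:BM} describes the three kinds of curves and their classes. Section~\ref{sec:gluing} contains the gluing theorem. In Section~\ref{sec:covers} we count maps from $E$ to the fibers. The main theorems are proved in Section~\ref{sec:proofs}.

\section{Curves in the Beauville--Mukai system}\label{sec:BM}
\subsection{The fibration}
Put $s=2n-2$. Let $(S,H)$ be a very general polarized K3 surface with $H^2=s$. All curves $C_b$ in $B=|H|\cong\p^n$ are integral. Let $B^\circ\subset B$ be the locus of smooth curves. The moduli space $M$ of stable sheaves on $S$ with Mukai vector $v=(0,H,m)$ is of $K3^{[n]}$-type. Let $\sigma$ be its symplectic form. The support map
\[ \pi:M\to B \]
is a Lagrangian fibration by compactified Jacobians $J_b$. Let $f=\pi^*c_1(\CO(1))$ and let $\gamma=(f,-)\in H_2(M,\BZ)$.

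Let $\Lambda$ be the Mukai lattice of $S$. We have $H^2(M,\BZ)=v^\perp$ and $H_2(M,\BZ)=\Lambda/\BZ v$. A family of sheaves over a curve with Mukai vector $v+w\cdot[\mathrm{pt}]$ has class $w$, up to a universal sign \cite[Sec.~2.3]{O2}. This class has norm $w^2-(w\cdot v)^2/s$ and residue $\pm w\cdot v$. Both $f$ and $\gamma$ correspond to $\pm(0,0,1)$.

For $b\in B^\circ$ let $\theta$ be the principal polarization of $J_b$. By Grothendieck--Riemann--Roch, $x\in v^\perp$ restricts to $\pm\mathrm{rk}(x)\theta$. Testing the sign on an ample class gives
\begin{equation}\label{restriction}
x|_{J_b}=(x\cdot\gamma)\,\theta\qquad\text{for all }x\in H^2(M).
\end{equation}

Suppose that the only singularity of $C_b$ is one node, and let $\nu:\widetilde C_b\to C_b$ be the normalization. Then $J_b$ is obtained from a $\p^1$-bundle over the Jacobian of $\widetilde C_b$ by identifying two disjoint sections, see \cite{HO,Sa}. A ruling parametrizes the kernels of the surjections from a fixed $\nu_*\mathcal L$ to the skyscraper sheaf at the node. Hence it has class $\gamma$.

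The identification of the two sections defines an infinite cyclic cover $\widetilde M$ of a neighborhood of $J_b$. In $\widetilde M$ the singular fibers form a chain of smooth divisors $D_j$, $j\in\BZ$. Each $D_j$ is a $\p^1$-bundle, and its ruling $\gamma_j$ satisfies
\begin{equation}\label{cartan}
D_j\cdot\gamma_j=-2,\qquad D_{j\pm1}\cdot\gamma_j=1,\qquad D_i\cdot\gamma_j=0\ \text{ otherwise}.
\end{equation}

\subsection{Sections over lines}
We call a line $\ell\subset B$ a \emph{Lefschetz pencil} if it has $s$ distinct base points $x_1,\dots,x_s$ and each singular member has one node as its only singularity. This is a dense open condition. By an Euler characteristic count there are $24+3s=N$ singular members. Let
\[ \mathsf A=\Big\{a\in(\BZ+\tfrac12)^s\ \Big|\ \sum_ia_i=m\Big\},\qquad e(a)=\frac12\sum_i\Big(a_i^2-\frac14\Big)\in\BZ_{\ge0}. \]
For $a\in\mathsf A$ the line bundles $\CO_{C_b}(\sum_i(a_i+\frac12)x_i)$ define a section $R_a\subset M$ over $\ell$. Different $a$ give different sections, because the exceptional curves of $\mathrm{Bl}_{x_1,\dots,x_s}S$ are linearly independent modulo the fiber class.

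\begin{lemma}\label{lemma:class}
The class $\beta=[R_a]+(h-e(a))\gamma$ does not depend on $a$. It is primitive, has norm $2h-2-m^2/s$, and has residue $\pm m$.
\end{lemma}
\begin{proof}
Pushing the line bundle forward from the blow-up to $S$ shows that $R_a$ corresponds to $w=(1,0,1-e(a))$. So $[R_a]$ has norm $2e(a)-2-m^2/s$ and residue $\pm m$, and any two of these classes differ by a multiple of $\gamma$. All claims now follow from $(\gamma,\gamma)=0$ and $(\gamma,R_a)=f\cdot R_a=1$.
\end{proof}

For $b\in\ell\cap B^\circ$ and $x=R_a(b)$, let $W\subset T_xM$ be the image of $H^0(R_a,T_M)$. We call $a$ \emph{non-degenerate} (for $\ell$ and $b$) if $W$ is the $\sigma$-orthogonal complement of $T_xR_a$.

\begin{lemma}\label{lemma:section}
The form $\sigma$ induces an isomorphism $H^1(R_a,T_M)\cong H^1(R_a,\omega_{R_a})=\BC$, and $W$ surjects onto $T_bB$. Non-degenerate $a\in\mathsf A$ exist.
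\end{lemma}
\begin{proof}
We have an exact sequence
\[ 0\to\Omega_B|_\ell\to T_M|_{R_a}\to T_B|_\ell\to0,\qquad \Omega_B|_\ell=\CO(-2)\oplus\CO(-1)^{n-1}. \]
So $h^1(T_M|_{R_a})\le1$. Equality holds because $\sigma$ gives a surjection $T_M|_{R_a}\to\omega_{R_a}$. Hence every section of $T_B|_\ell$ lifts, which proves the first sentence. Since $H^0(\omega_{R_a})=0$ we always have $W\subset(T_xR_a)^\perp$. It remains to find $a$ with $\dim(W\cap T_xJ_b)\ge n-1$.

Lines through $b$ correspond to canonical divisors on $C_b$, which are their base loci. Let $\ell$ correspond to the differential $\eta_0$. Vary the line through $b$. By Abel's theorem, the derivative of $R_a(b)\in J_b$ is, up to sign, the symmetric form
\[ (\eta,\eta')\mapsto\sum_i(a_i+\tfrac12)\,\mathrm{Res}_{x_i}\frac{\eta\eta'}{\eta_0}\qquad\text{on } H^0(\omega_{C_b})/\BC\eta_0. \]
Evaluation at suitable $n-1$ of the points $x_i$ gives coordinates on this space. So the discriminant of the form is a non-zero polynomial in $a\in\BC^s$. By the residue theorem it is invariant under adding multiples of $(1,\dots,1)$. Hence it does not vanish identically on $\mathsf A$.
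\end{proof}

\subsection{Elliptic curves in the fibers}\label{subsec:good}
Write $E=\BC/L$ with $L$ of covolume $1$. Let $F\to B^\circ$ be the Hodge bundle, with fibers $F_b=H^0(\omega_{C_b})$ and metric $\langle\omega,\eta\rangle=\frac i2\int\omega\wedge\bar\eta$. A \emph{cover} is a pair $(b,\omega)$ where $\omega\in F_b$ is non-zero and has periods in $L$. It defines a map $C_b\to E$ of degree $d=\|\omega\|^2$. Pulling back line bundles gives a homomorphism $\varphi:E\to\mathrm{Pic}^0(C_b)$ with
\begin{equation}\label{adjoint}
\varphi^*\eta=\langle\eta,\omega\rangle\,dz\quad(\eta\in F_b),\qquad\deg\varphi^*\theta=d.
\end{equation}
By \eqref{restriction}, every translate $\varphi:E\to J_b\subset M$ has class $d\gamma$.

The form $\sigma$ identifies $T_bB$ with $H^0(J_b,\Omega_{J_b})=F_b$. Let $\ell_\omega$ be the line through $b$ in the direction $\omega$. A non-zero point $(b,\omega)$ of $F$ is \emph{good} if
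\begin{enumerate}
\item[(G1)] the map $T_bB\to H^1(C_b,\BC)/F_b$, $\xi\mapsto\nabla_\xi\omega$, is an isomorphism,
\item[(G2)] $\ell_\omega$ is a Lefschetz pencil.
\end{enumerate}

\begin{lemma}\label{lemma:elliptic}
For a good cover, $H^0(E,\varphi^*T_M)=H^0(J_b,T_{J_b})$, and $d\pi$ induces an isomorphism $H^1(E,\varphi^*T_M)\cong T_bB\otimes H^1(\CO_E)$.
\end{lemma}
\begin{proof}
Consider $0\to\varphi^*T_{J_b}\to\varphi^*T_M\to T_bB\otimes\CO_E\to0$. Its connecting map is the pullback of the Kodaira--Spencer map of $J_b$. By \eqref{adjoint} it sends $\xi$, up to a non-zero constant, to the functional $\eta\mapsto\int\nabla_\xi\eta\wedge\omega=-\int\eta\wedge\nabla_\xi\omega$ on $F_b$. By (G1) it is an isomorphism.
\end{proof}

\section{Gluing}\label{sec:gluing}
\subsection{Statement}
Fix $h$ and let $\beta$ be as in Lemma~\ref{lemma:class}. Choose $\zeta\in\mathrm{NS}(M)_\BQ$ with $\zeta\cdot\gamma=1$ and $\zeta\cdot\beta=0$. By the local Torelli theorem there is a deformation $\CX\to T$ of $M$ over a small bidisc whose fibers $X_t$ have periods
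\[ \sigma_t=\sigma+t_1\zeta+t_2f+Q(t_1,t_2)\bar\sigma. \]
Here $Q$ is the quadratic form that makes $\sigma_t$ isotropic. We have
\begin{equation}\label{periods}
\int_\gamma\sigma_t=t_1,\qquad\int_\beta\sigma_t=t_2.
\end{equation}

A \emph{gluing datum of order $k$} consists of
\begin{itemize}
\item a good cover $(b,\omega)$ of degree $d$,
\item a vector $a\in\mathsf A$, which is non-degenerate for $\ell_\omega$ and $b$ if $k\ge2$,
\item distinct points $z_1,\dots,z_k\in\ker\varphi$,
\item for each $i$, an $N$-tuple $\lambda^i$ of partitions, indexed by the singular members of $\ell_\omega$.
\end{itemize}
We require that the integers $d_i=h-e(a)-|\lambda^i|$ are non-zero and have sum $d$. Two data are \emph{equivalent} if they differ by a common translation of the $z_i$ and a relabeling of the pairs $(z_i,\lambda^i)$.

\begin{thm}\label{thm:gluing}
For all small $t=(t_1,0)$ with $t_1\ne0$, a gluing datum of order $k$ determines a rigid map $u_t:E\to X_t$ of class $k\beta$. For small $t$, inequivalent data give maps which do not differ by a translation. If no non-trivial translation preserves the set of pairs $(z_i,\lambda^i)$, then $u_t$ is birational onto its image.
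\end{thm}

We will use the following standard fact. For a compact curve $\Gamma$ in a fiber of a family of symplectic manifolds, the derivative of $\int_\Gamma\sigma_t$ is the image of the Kodaira--Spencer class under the map $H^1(\Gamma,T)\to H^1(\omega_\Gamma)=\BC$ induced by $\sigma$. The fibers need not be compact for this.

\subsection{Flops}
Let $J_{b'}$ be the fiber over a one-nodal curve. The cover $\widetilde M$ extends to a cover $\widetilde\CX$ of a neighborhood of $J_{b'}$ in $\CX$. We work with the germ of $\widetilde\CX$ along a long finite subchain of the preimage of $J_{b'}$. Let $\delta\subset\widetilde M$ be a small disc which meets $\bigcup_jD_j$ transversally in a single point of $D_0$. For a partition $\lambda$, let $c_j(\lambda)$ be the number of its boxes of content $j$.

\begin{lemma}\label{lemma:flop}
For every partition $\lambda$ there is a smooth family $\CU^\lambda\to T$ and a bimeromorphic map $\CU^\lambda\dashrightarrow\widetilde\CX$ over $T$ with the following properties.
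\begin{enumerate}
\item[(a)] It is an isomorphism outside a codimension $2$ subset which lies over $t_1=0$ and meets the central fiber inside $\bigcup_jD_j$. It induces an isomorphism of central fibers.
\item[(b)] Transport $\delta$ from the central fiber of $\CU^\lambda$ to a fiber with $t_1\neq0$, and from there to the central fiber of $\widetilde\CX$. The result is homologous, relative to the boundary, to $\delta+\sum_jc_j(\lambda)\gamma_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose we have a family satisfying (a) in which $\int_{\gamma_j}\sigma_t$ is a non-zero multiple of $t_1$. The normal bundle of a ruling $\gamma_j$ in the total space is an extension of $\CO^2$ by $\CO(-2)\oplus\CO^{2n-2}$. The extension is non-trivial because the period has non-zero derivative. So the normal bundle is $\CO(-1)^2\oplus\CO^{2n-1}$. The deformations of the rulings therefore sweep out a smooth $\p^1$-bundle $\CD_j$ of codimension $2$, which necessarily lies over $t_1=0$.

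Blow up $\CD_j$. The exceptional divisor is a $\p^1\times\p^1$-bundle, and its other ruling can be contracted \cite{FN}. The hypersurface $t_1=0$ is isomorphic to its strict transform, which meets each $\p^1\times\p^1$ in the diagonal and so is not changed by the contraction. Hence the new family is smooth and satisfies (a). This is the elementary modification of \cite{BR}, with parameters. The graph of the isomorphism between general fibers specializes to the sum of the diagonal and the fiber square of the $\p^1$-bundle $D_j$. So transport through a general fiber acts on $2$-chains by the reflection
\[ s_j(x)=x+(x\cdot D_j)\gamma_j. \]

By \eqref{cartan} the $s_j$ generate the Weyl group of type $A_\infty$. After any sequence of flops, each ruling corresponds to a root $\pm(\gamma_i+\gamma_{i+1}+\dots+\gamma_{i'})$. By \eqref{periods} its period is again a non-zero multiple of $t_1$. We can therefore iterate, and realize every element of the Weyl group.

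Finally, suppose that a box of content $j$ can be added to $\lambda$. Then $\delta+\sum_ic_i(\lambda)\gamma_i$ has intersection number $1$ with $D_j$, so $s_j$ adds $\gamma_j$ to it. By induction on $|\lambda|$, this class lies in the orbit of $\delta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gluing}}
\noindent\textbf{Step 1: The target.}
Let $C=E\cup R_1\cup\dots\cup R_k$, where $R_i$ is a copy of the section $R_a$ over $\ell_\omega$, attached at its point $x=R_a(b)$ to $z_i\in E$. Let $g:C\to M$ be the inclusion on each $R_i$, and the translate of $\varphi$ by $x$ on $E$. Then $g$ is an immersion. So there is a germ of a manifold along $C$ with a local isomorphism to $\CX$ extending $g$.

There are $kN$ points of $C$ which map to singular fibers. Near each of them we lift a disc $\delta\subset C$ to $\widetilde M$ so that it meets $D_0$. We then replace our germ along $\delta$ by that of $\CU^\lambda$, where $\lambda$ is the corresponding partition. By Lemma~\ref{lemma:flop}(a) the two germs agree along the punctured disc. We obtain a smooth family $\CV\to T$ with the same central fiber $V\supset C$, unchanged near $E$, and with local isomorphisms $V_t\to X_t$ for $t_1\ne0$. The forms $\sigma_t$ extend to $\CV$ by Hartogs' theorem. By Lemma~\ref{lemma:flop}(b), the class of $R_i$ maps to $[R_a]+|\lambda^i|\gamma=\beta-d_i\gamma$ in $X_t$. Hence $[C]$ maps to $k\beta$, and in the family $\CV$ we have
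\begin{equation}\label{newperiods}
\int_{R_i}\sigma_t=t_2-d_it_1,\qquad\int_C\sigma_t=kt_2.
\end{equation}

\medskip\noindent\textbf{Step 2: Deformations that keep the nodes.}
Let $T^1$ and $T^2$ be the tangent and obstruction spaces for deformations of the stable map $C\to V$ that keep the nodes and the curve $E$. There is an exact sequence
\[ 0\to\BC^{2k}\to H^0(g^*T_M)\to T^1\to\BC^{k-1}\to H^1(g^*T_M)\to T^2\to0, \]
where $\BC^{2k}$ consists of the infinitesimal automorphisms of $C$, and $\BC^{k-1}$ moves the points $z_i$. We claim that restriction to the components gives an isomorphism
\begin{equation}\label{obs}
T^2\ \cong\ \bigoplus_iH^1(R_i,T_M)\oplus H^1(E,\varphi^*T_M)\ \cong\ \BC^k\oplus T_bB.
\end{equation}
The second isomorphism is given by Lemmas~\ref{lemma:section} and~\ref{lemma:elliptic}. For the first, by the normalization sequence we must show that $(T_xM)^k$ is spanned by $W^k$, by the diagonal copy of $T_xJ_b$, and by the tangent lines to $E$ at the $k$ nodes. For $k=1$ this holds because $W$ surjects onto $T_bB$. For $k\ge2$ we have $W=(T_xR_a)^\perp$. The tangent vector of $R_a$ projects to $\omega$, and $\varphi^*\omega\ne0$ by \eqref{adjoint}. Therefore
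\begin{equation}\label{nonzero}
\sigma(T_{z_i}E,\,T_xR_a)\ne0,
\end{equation}
so the tangent line to $E$ is complementary to $W$. This proves \eqref{obs}.

Since $\chi(g^*T_M)=0$, we find $\dim T^1=n-1$. Let $\mathsf P$ be the germ at $\ell_\omega$ of the space $\p(T_bB)$ of lines through $b$. For $\ell\in\mathsf P$ we can form the same configuration $g_\ell$ with the section $R_a$ over $\ell$. These maps are pairwise distinct and depend on $n-1$ parameters. So the deformation space in question is smooth and equal to $\mathsf P$. The identification \eqref{obs} holds at every $g_\ell$.

\medskip\noindent\textbf{Step 3: The Kuranishi map.}
Let $\epsilon_1,\dots,\epsilon_k$ be smoothing parameters of the nodes. Smoothing a rational tail does not change $E$. Near $g$, the space of stable maps to the fibers of $\CV$ with fixed modulus is the zero locus of a holomorphic map
\[ \kappa:\mathsf P\times(\BC^k,0)\times T\to T^2. \]
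It vanishes for $\epsilon=t=0$. Its derivatives in $\epsilon$ and $t$ at $(\ell,0,0)$ are the first order obstructions of $g_\ell$. We compute them in the frame \eqref{obs}.

Write the $i$-th node as $wz=\epsilon_i$, where $w$ is a coordinate on the section and $z$ is the flat coordinate on $E$ centered at $z_i$. In local coordinates on $M$ centered at the image of the node, the map extends as $g_R(w)+g_E(z)$. So the obstruction is represented by the principal parts $\epsilon_ig_R'(0)/z$ on $E$ and $\epsilon_ig_E'(0)/w$ on $R_i$. The class of $1/z$ in $H^1(\CO_E)$ is non-zero and independent of $i$. The component in $T_bB$ is therefore $\epsilon_i\mathsf v(\ell)$, where $\mathsf v(\ell)$ spans $T_b\ell$. The component on $R_i$ is $\epsilon_i\rho(\ell)$, where $\rho(\ell)$ is a non-zero constant times $\sigma(g_E'(0),g_R'(0))$. By \eqref{nonzero} we have $\rho(\ell_\omega)\ne0$.

Next consider the Kodaira--Spencer class of $\CV$. By \eqref{newperiods} its component on $R_i$ is $t_2-d_it_1$. Near $E$ it is the Kodaira--Spencer class of $\CX$, whose contraction with $\sigma$ is $t_1\zeta+t_2f$. By \eqref{restriction} its image in $H^1(J_b,N_{J_b/M})=H^1(J_b,\Omega_{J_b})$ is $t_1\theta$. For an orthonormal basis $\eta_j$ of $F_b$, the class $\theta$ is proportional to $\sum_j\eta_j\otimes\bar\eta_j$. By \eqref{adjoint} its pullback to $F_b\otimes H^1(\CO_E)$ is proportional to $\sum_j\langle\omega,\eta_j\rangle\eta_j=\omega$.

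After rescaling, the equations $\kappa=0$ take the form
\begin{equation}\label{equations}
\begin{aligned}
\rho(\ell)\epsilon_i-d_it_1+t_2+O(2)&=0\qquad(i=1,\dots,k),\\
(\epsilon_1+\dots+\epsilon_k)\,\mathsf v(\ell)-t_1\omega+O(2)&=0,
\end{aligned}
\end{equation}
where $O(2)$ denotes terms of order at least two in $(\epsilon,t)$.

\medskip\noindent\textbf{Step 4: Solving the equations.}
Substitute $\epsilon_i=t_1e_i$ and $t_2=t_1\tau$ in \eqref{equations}, and divide by $t_1$. At $t_1=0$ we obtain
\[ \rho(\ell)e_i=d_i-\tau,\qquad(e_1+\dots+e_k)\,\mathsf v(\ell)=\omega. \]
The last equation determines $\ell=\ell_\omega$ and $\sum_ie_i$. The sum of the others then determines $\tau$, and hence each $e_i$. The map $(\ell,e)\mapsto e\,\mathsf v(\ell)$ is a local isomorphism for $e\ne0$, so this solution is non-degenerate. By the implicit function theorem it extends to a solution $(\ell,e_i,\tau)$ for all small $t_1$.

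Each solution is a holomorphic curve homologous to $C$. So $t_2=0$ by \eqref{newperiods}. Hence $\tau=0$, and $e_i=d_i/\rho(\ell_\omega)\ne0$ at $t_1=0$. For $t_1\ne0$ all nodes are therefore smoothed, and we obtain a map
\[ u_t:E\to V_t\to X_t \]
of class $k\beta$. At this point the derivative of $\kappa$ in $(\ell,\epsilon,t_2)$ is invertible, so the derivative in $(\ell,\epsilon)$ is injective. Thus the moduli space of maps $E\to V_t$ modulo translation has zero tangent space there. Since $V_t\to X_t$ is a local isomorphism, $u_t$ is rigid.

\medskip\noindent\textbf{Step 5: Recovering the datum.}
Consider any limit as $t\to0$ of the graphs of $u_t$, viewed as stable maps to $E\times X_t$. It is obtained from $g$ by attaching trees of rational curves at the $kN$ points over the singular members. By Lemma~\ref{lemma:flop}(b), such a tree lifts to $\widetilde M$ with class $\sum_jc_j(\lambda)\gamma_j$. By \eqref{cartan} this class determines the $c_j(\lambda)$, and hence $\lambda$. So the limit determines $\varphi$, $a$ and the pairs $(z_i,\lambda^i)$. If two data give maps that differ by translations along a sequence $t\to0$, they are therefore equivalent.

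A rigid map cannot factor through $\p^1$. So if $u_t$ is not birational onto its image, it is invariant under a non-trivial translation, whose order divides $k$. If this happens along a sequence $t\to0$, then one such translation preserves the limit, and hence the set of pairs $(z_i,\lambda^i)$. \qed

\section{Counting covers}\label{sec:covers}
The goal of this section is the following estimate.

\begin{prop}\label{prop:covers}
For every $c_0<n+1$ there are $c>c_0$ and a set of good covers in which the number of elements of degree at most $D$ is asymptotic to
\[ c\,\frac{(2\pi D)^{2n}}{(2n)!}\qquad(D\to\infty). \]
\end{prop}

\subsection{A Hodge integral}
Let $\Theta$ be the curvature of the Hodge metric on $F$. Let $\mathsf s_n$ be the component of type $(n,n)$ of $\det(1-\frac i{2\pi}\Theta)^{-1}$.

\begin{lemma}\label{lemma:hodge}
We have $\int_{B^\circ}\mathsf s_n=n+1$.
\end{lemma}
\begin{proof}
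Let $\CC\to B$ be the universal curve. Choose a smooth connected projective variety $Y$ and a generically finite surjection $\psi:Y\to B$ such that the pullback of $\CC|_{B^\circ}$ extends to a family $\CC'\to Y$ of stable maps to $S$. We may assume that $\psi^{-1}(B\setminus B^\circ)$ is a normal crossing divisor. The Hodge bundle $\BE$ of $\CC'$ is the canonical extension of $\psi^*F$. Polynomials in the Chern forms of the Hodge metric compute the Chern numbers of the canonical extension \cite[Thm.~5.20]{Ko}. Together with Mumford's relation $c(\BE)c(\BE^\vee)=1$ \cite{Mu}, this gives
\[ \deg(\psi)\int_{B^\circ}\mathsf s_n=\int_Yc_n(\BE). \]

By adjunction and the Euler sequence, the bundle on $B$ with fibers $H^1(\CO_{C_b})$ is $\Omega_B$. Pullback along $\CC'\to\CC$ defines a homomorphism
\[ \iota:\psi^*\Omega_B\to\BE^\vee. \]
It is an isomorphism over the open set of curves with at most nodes, since there $\CC$ is already a family of stable maps. At any point over $b$, the kernel of $\iota$ is contained in the kernel of the surjection
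\begin{equation}\label{normalization}
H^1(\CO_{C_b})\to H^1(\CO_{\widetilde C_b}).
\end{equation}

For every $g\geq 0$, each component of the locus of curves of geometric genus $g$ in $B$ has dimension $g$. By a theorem of Chen \cite[Cor.~1.2]{Ch}, its general member is nodal. We can therefore stratify the locus of non-nodal curves so that on each stratum \eqref{normalization} is a surjection onto a vector bundle whose rank exceeds the dimension of the stratum. By transversality there is a $C^\infty$ section $\xi$ of $\Omega_B$ whose image under \eqref{normalization} is non-zero at every non-nodal curve.

The sections $\psi^*\xi$ and $\iota(\psi^*\xi)$ then have the same zero set, and $\iota$ is an isomorphism near that set. The two Euler numbers agree:
\[ \int_Yc_n(\BE^\vee)=\deg(\psi)\int_Bc_n(\Omega_B)=(-1)^n(n+1)\deg(\psi).\qedhere \]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:covers}}
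Locally on $B^\circ$, parallel transport defines a holomorphic map $P$ from the total space of $F$ to a fixed vector space $H^1(C,\BC)$, where $C$ is a smooth member of $B$. Both sides have dimension $2n$. The covers are the preimages of the non-zero points of the lattice $H^1(C,L)$. Condition (G1) says that $P$ is a local isomorphism at $(b,\omega)$.

The Hermitian form $\langle-,-\rangle$ on $H^1(C,\BC)$ has signature $(n,n)$. In a symplectic integral basis its determinant is $(-1/4)^n$. Put $\varpi=\frac i2\partial\bar\partial\langle x,x\rangle$. The Lebesgue measure for which $H^1(C,L)$ has covolume $1$ is then $(-4)^n\varpi^{2n}/(2n)!$. Its pullback $\mu$ under $P$ is a globally defined measure on the total space of $F$. In a normal frame at $b$ we have
\[ P^*\varpi=\varpi_{F_b}-\tfrac i2\langle\Theta\omega,\omega\rangle,\qquad
\mu=4^n\,\frac{\varpi_{F_b}^n}{n!}\wedge\frac{(\frac i2\langle\Theta\omega,\omega\rangle)^n}{n!}, \]
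where $\varpi_{F_b}$ is the Euclidean K\"ahler form of the fiber. We integrate over the fibers using $\int_{\BC^n}e^{-t\|\omega\|^2+\langle A\omega,\omega\rangle}=\pi^n/\det(t-A)$. With Lemma~\ref{lemma:hodge} we find
\[ \int e^{-t\|\omega\|^2}d\mu=\Big(\frac{2\pi}t\Big)^{2n}\int_{B^\circ}\mathsf s_n=(n+1)\Big(\frac{2\pi}t\Big)^{2n}. \]
By homogeneity, $\mu\{\|\omega\|^2\le D\}=(n+1)(2\pi D)^{2n}/(2n)!$.

The good points form an open cone of full measure. Indeed, the density of $\mu$ vanishes where (G1) fails, and (G2) fails on a proper analytic subset. Choose finitely many disjoint small closed balls in the good part of the unit sphere bundle, such that $P$ is injective on each of them. Since $P$ is homogeneous and preserves norms, it is injective on the cone over each ball. We can arrange that the union of these cones, truncated at $\|\omega\|^2\le D$, has measure $c(2\pi D)^{2n}/(2n)!$ with $c>c_0$. The image of each truncated cone is the dilation by $\sqrt D$ of a fixed bounded Jordan measurable set. The number of lattice points in it is asymptotic to its volume. \qed

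\section{Proofs of the main results}\label{sec:proofs}
\subsection{Passing to the general variety}
\begin{lemma}\label{lemma:general}
Suppose that $(\beta,\beta)>0$. Suppose we are given $r$ inequivalent gluing data of order $k$, none of which is preserved by a non-trivial translation. Then $\rig_E(X,k\beta)\ge r$ for general $(X,\beta)$ of type $(h,m)$.
\end{lemma}
\begin{proof}
For very general $t=(t_1,0)$, the space $\mathrm{NS}(X_t)_\BQ=\mathrm{NS}(M)_\BQ\cap\zeta^\perp$ is spanned by the dual of $\beta$. So $X_t$ is projective by Huybrechts' criterion. By Theorem~\ref{thm:gluing} it carries $r$ rigid birational maps of class $k\beta$ when $t$ is small. By Lemma~\ref{lemma:class} the pair $(X_t,\beta)$ has type $(h,m)$.

A rigid map $u$ has $h^1(u^*T)=1$, so the semiregularity map $H^1(u^*T)\to H^1(\omega_E)$ is an isomorphism. Hence $u$ deforms along every deformation which keeps $\beta$ of Hodge type \cite{Ra}, uniquely up to translation. Rigidity and birationality are open conditions. The maps counted by $\rig_E$ thus form a space of finite type which is \'etale over the irreducible family of pairs of type $(h,m)$. It is separated, so its general fiber has at least $r$ points.
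\end{proof}

\subsection{Two asymptotic formulas}
Define
\[ \mathsf Y(q)=\sum_{a\in\mathsf A}q^{e(a)}\prod_{j\ge1}(1-q^j)^{-N},\qquad
\mathsf M(h)=\frac{(n+3)^{11/2}}{2^{12}\sqrt{n-1}}\,h^{-6}e^{2\pi\sqrt{(n+3)h}}. \]
By the Jacobi triple product, $q^{-1}\mathsf Y(q)$ is the $y^m$-coefficient of $K^{n-1}/\Delta$.

\begin{lemma}\label{lemma:tauber}
Let $\mathsf C(q)$ be a power series with non-negative coefficients such that $\mathsf C(e^{-t})\sim c\,(2\pi/t)^{2n}$ as $t\to0^+$, where $c>0$. Then $[\mathsf C\mathsf Y]_{q^h}\sim c\,\mathsf M(h)$.
\end{lemma}
\begin{proof}
The set $\mathsf A$ is a translate of a lattice of rank $s-1$ and covolume $\sqrt s$. By Poisson summation and the transformation law of the eta function,
\[ \mathsf C\mathsf Y(e^{-t})\sim\frac c{\sqrt s}\Big(\frac t{2\pi}\Big)^{21/2}e^{A/t},\qquad A=\pi^2(n+3). \]
For complex $t\to0$ in a sector $|\mathrm{Im}\,t|\le\mathrm{const}\cdot\mathrm{Re}\,t$, the left side is $O(|t|^{21/2}e^{A/|t|})$; here we bound $\mathsf C$ and the theta series by their values at $\mathrm{Re}\,t$. The coefficients of $\mathsf C\mathsf Y$ are non-decreasing, because $(1-q)\mathsf Y$ has non-negative coefficients. Ingham's Tauberian theorem \cite[Thm.~1.1]{BJM} now gives
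\[ [\mathsf C\mathsf Y]_{q^h}\sim\frac{c}{\sqrt s\,(2\pi)^{21/2}}\cdot\frac{A^{11/2}}{2\sqrt\pi}\,h^{-6}e^{2\sqrt{Ah}}=c\,\mathsf M(h).\qedhere \]
\end{proof}

\begin{lemma}\label{lemma:rademacher}
Let $\Phi\in\BC[E_2,E_4,E_6,K,\phi_{0,1}]$ have weight $2$ and index $n-1$. If $[\Phi]_{q^0y^{n-1}}=0$, then $[\Phi/\Delta]_{q^{h-1}y^m}=o(\mathsf M(h))$.
\end{lemma}
\begin{proof}
The theta decomposition \cite[Sec.~5]{EZ} turns $\Phi/\Delta$ into a vector $\mathbf g=\sum_jE_2^j\mathbf g_j$ with components indexed by $\BZ/s$. Here $\mathbf g_j$ is a weakly holomorphic modular form of weight $-\frac{21}2-2j$ for a fixed Weil representation. Its pole at the cusp has order at most $\nu_0=1+\frac{n-1}4$, and order $\nu_0$ can occur only in the component $n-1$.

The Serre derivative preserves these conditions, and the weights are not integers. By induction on the degree in $E_2$ we can therefore write
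\[ \mathbf g=\sum_j\Big(q\frac d{dq}\Big)^j\tilde{\mathbf g}_j \]
with $\tilde{\mathbf g}_j$ of the same kind as $\mathbf g_j$. Let $c_j$ be the coefficient of $q^{-\nu_0}$ in $\tilde{\mathbf g}_j$. The hypothesis says that $\sum_jc_j(-\nu_0)^j=0$.

By the Rademacher expansion \cite[App.~B]{DMMV}, the $q^\nu$-coefficient of the component $m$ of $\tilde{\mathbf g}_j$ is
\[ \big(c\cdot c_j(-\nu_0)^j+o(1)\big)\,\nu^{-6-j}e^{4\pi\sqrt{\nu_0\nu}}, \]
with a constant $c$ independent of $j$. Multiply by $\nu^j$ and sum over $j$. The main terms cancel. Since $\nu=h+O(1)$ and $4\nu_0=n+3$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:primitive}}
The product formula for $\chi_{10}$ \cite[Sec.~2]{OPa} gives
\[ \sum_nZ_n|_{q=0}\,\tilde q^{\,n}=\prod_{j\ge1}\frac1{(1+y\tilde q^j)^2(1-\tilde q^j)^{20}(1+y^{-1}\tilde q^j)^2}. \]
So $Z_n|_{q=0}$ has leading term $(-1)^n(n+1)y^n$, and takes the value $\chi(K3^{[n]})$ at $y=-1$. As a weak Jacobi form of weight $0$, $Z_n$ is a polynomial in $E_4,E_6,K,\phi_{0,1}$, and it is congruent to $\chi(K3^{[n]})(\phi_{0,1}/12)^n$ modulo $K$. Hence the numerator in \eqref{igusa} is divisible by $K$, and Lemma~\ref{lemma:rademacher} applies to
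\[ \Phi=\frac{Z_n-\chi(K3^{[n]})G^n}K-(-1)^n(n+1)E_{2n}K^{n-1}. \]
We obtain
\[ \GW_{n,h,m}=(n+1)\big[(-1)^nE_{2n}\mathsf Y\big]_{q^h}+o(\mathsf M(h)). \]
For any constant $c'\ge1$, the series $c'+(-1)^nE_{2n}$ has non-negative coefficients and is asymptotic to $(2\pi/t)^{2n}$ at $q=e^{-t}$. Applying Lemma~\ref{lemma:tauber} with $c'=1$ and $c'=2$ gives $[(-1)^nE_{2n}\mathsf Y]_{q^h}\sim\mathsf M(h)$. Therefore
\[ \GW_{n,h,m}\sim(n+1)\mathsf M(h). \]

Now let $0<c_0<n+1$. Let $\mathsf C(q)$ be the generating series, by degree, of the set of good covers in Proposition~\ref{prop:covers}. Then $\mathsf C(e^{-t})\sim c\,(2\pi/t)^{2n}$ with $c>c_0$. Up to equivalence, a gluing datum of order $1$ is a good cover of degree $d$, a vector $a\in\mathsf A$ and an $N$-tuple $\lambda$ of partitions with $d+e(a)+|\lambda|=h$. So Lemmas~\ref{lemma:general} and~\ref{lemma:tauber} give
\[ \rig_E(X,\beta)\ \ge\ [\mathsf C\mathsf Y]_{q^h}\ \sim\ c\,\mathsf M(h). \]
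Letting $c_0$ tend to $n+1$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:imprimitive}}
There are finitely many values of $m$, so we may fix one. By Proposition~\ref{prop:covers} and Lemma~\ref{lemma:section} we can choose a good cover $(b,\omega_0)$, say of degree $d_0$, and a non-degenerate $a\in\mathsf A$. Take $c\ge e(a)+8d_0+1$ so large that $(\beta,\beta)>0$ for $h\ge c$. For $k=1$, this cover and this $a$ give $p_N(h-e(a)-d_0)\ge p_N(h-c)$ gluing data.

Let $k\ge2$ and put $j=\lceil\sqrt k\,\rceil$. The cover $(b,j\omega_0)$ is good and determines the same line. Its degree $d=j^2d_0$ satisfies $k\le d\le4kd_0$. Its kernel contains the $j$-torsion of $E$, so we can fix $k$ distinct points $z_i$ in it. Set $d_1=-1$, and choose $d_2,\dots,d_k$ between $1$ and $8d_0+1$ with sum $d+1$.

Every choice of tuples $\lambda^i$ with $|\lambda^i|=h-e(a)-d_i$ is now a gluing datum of order $k$. The point $z_1$ is distinguished by the size of $\lambda^1$. So these data are pairwise inequivalent, and none is preserved by a non-trivial translation. Lemma~\ref{lemma:general} gives
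\[ \rig_E(X,k\beta)\ \ge\ \prod_{i=1}^kp_N(h-e(a)-d_i)\ \ge\ p_N(h-c)^k. \]

For the last claim, recall that $\log p_N(h)\sim2\pi\sqrt{(n+3)h}$. The multiple cover formula of \cite[Sec.~1.4]{O2} writes $\GW_E(X,k\beta)$ as a sum over $r\mid k$ of $\pm\frac1r$ times the invariant of a primitive class with the same norm and residue as $\frac kr\beta$. By Theorem~\ref{thm:primitive} the term $r=1$ dominates, and
\[ \log\GW_E(X,k\beta)=(1+o(1))\,2\pi k\sqrt{(n+3)h} \]
as $h\to\infty$, uniformly in $k$. \qed

\end{document}
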